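# Sharp asymptotic total geodesy of holomorphic curves exiting a bounded symmetric domain, with applications to holomorphic isometries and submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan and Mok proved that the second fundamental form $\sigma$ of a holomorphic curve crossing the boundary of a bounded symmetric domain tends to zero at a general boundary point. We prove the optimal estimate $\|\sigma\|=O(\delta)$, where $\delta$ is the distance to the boundary. Unless the curve is totally geodesic, the exact order of vanishing is $1$, $3/2$ or $2$. We also determine the exceptional boundary points. Continuation across the boundary is unnecessary: Hölder exponent $1/2$ is the sharp threshold, and we find the optimal rate above it. As applications, holomorphic isometries of the Poincaré disk of the second kind do not exist, and a version of the theorem holds for submanifolds of every dimension.

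## 1. Introduction

Let $\Omega\Subset\mathbb C^N$ be a bounded symmetric domain, possibly reducible, in its Harish-Chandra realization. Put $G=\mathrm{Aut}_0(\Omega)$ and fix a $G$-invariant Kähler metric, for instance the Bergman metric. The isotropy group at $0$ moves any $p\in\mathbb C^N$ to a point with nonnegative coordinates in the span of a maximal polydisk. These coordinates, ordered as $s_1(p)\ge s_2(p)\ge\cdots$, are the *singular values* of $p$. For $p\in\partial\Omega$ let $k(p)$ be the number of singular values equal to $1$. This function is $G$-invariant and upper semicontinuous.

Let $U$ be a disk centered on the unit circle $\partial\Delta$. A *curve exiting $\Omega$* is a holomorphic map $\mu:U\cap\Delta\to\Omega$ that extends continuously to $U\cap\overline\Delta$ and maps $U\cap\partial\Delta$ into $\partial\Omega$. Write $\delta(w)=1-|w|$. Where $\mu'(w)\ne0$, write $\sigma(w)$ for the second fundamental form at $\mu(w)$. We use the following terms.

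- The curve is *analytic* if it extends holomorphically to $U$.
- It is *of class $\Lambda^\alpha$*, $0<\alpha<2$, if $|\mu''|=O(\delta^{\alpha-2})$ near each point of $U\cap\partial\Delta$. This is the class $C^\alpha$ for $\alpha<1$, the Zygmund class for $\alpha=1$, and $C^{1,\alpha-1}$ for $\alpha>1$.
- A point $b\in U\cap\partial\Delta$ is *ordinary* if $k\circ\mu$ is constant near $b$ on the circle.

Ordinary points form a dense open set. For an analytic curve its complement is discrete, because the elementary symmetric functions of the $s_j(p)^2$ are polynomials in $(p,\bar p)$.

The main theorem of Chan and Mok [CM22] states that, for an embedded analytic curve, $\|\sigma(w)\|\to0$ at a general boundary point. Their proof is by contradiction. Our first result gives the optimal rate under the optimal Hölder assumption.

**Theorem 1.** *Let $\mu$ be a curve of class $\Lambda^\alpha$ exiting $\Omega$.*

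(a) *If $\frac12<\alpha\le\frac32$, then near every ordinary point $\mu$ is an immersion and*
$$\|\sigma(w)\|\le C\,\delta(w)^{\alpha-1/2}.$$
*In particular, $\|\sigma\|\le C\delta$ there for analytic curves.*

(b) *If $\alpha=\frac12$, then $\|\sigma\|\to0$ nontangentially at every ordinary point. On a dense $G_\delta$ subset of $U\cap\partial\Delta$ the unrestricted limit is $0$.*

(c) *For each $\alpha\in(0,\frac32)\smallsetminus\{\frac12\}$ there is a proper holomorphic embedding $\Delta\to\mathbb B^4$ of class $\Lambda^\alpha$ with $\|\sigma\|\ge c\,\delta^{\max(\alpha-1/2,\,0)}$, $c>0$, on a sequence of circles $|w|=r_n\to1$.*

The next result identifies the points excluded by the word "general".

**Theorem 2.** *Let $\mu$ be a Lipschitz curve exiting $\Omega$, and let $b\in U\cap\partial\Delta$ be arbitrary.*

(a) *$\|\sigma(w)\|\to0$ as $w\to b$ nontangentially.*

(b) *$\|\sigma(w)\|\to0$ as $w\to b$ without restriction if and only if $b$ is ordinary.*

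(c) *If $\mu$ is analytic, then $\|\sigma(w)\|\le C|w-b|^2/\delta(w)$ on a horodisk at $b$.*

For analytic curves only three orders of vanishing are possible.

**Theorem 3.** *Let $\mu$ be an analytic curve exiting $\Omega$, with $\sigma\not\equiv0$. There is $\nu\in\{1,\frac32,2\}$ such that, near each point of $U\cap\partial\Delta$ outside a discrete set,*
$$\|\sigma\|^2=\delta^{2\nu}\chi$$
*with $\chi$ positive and real-analytic across the circle. We have $\nu=2$ if and only if the curve lies in a totally geodesic subdomain of tube type and exits through the Shilov boundary of that subdomain.*

*All three values occur. The value $\nu=1$ occurs on every boundary orbit except the Shilov boundary of $\Omega$.*

Mok [Mo09] showed that, for a nonstandard holomorphic isometry of the disk which is asymptotically totally geodesic, $\|\sigma\|$ vanishes at a general boundary point to order $1$ or $\frac12$. He called these isometries of the *first* and the *second kind*. He proved that only the first kind occurs when $\Omega$ is a product of balls.

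**Corollary 4.** *For every $\Omega$, every holomorphic isometry $(\Delta,\lambda ds^2_\Delta)\to(\Omega,ds^2_\Omega)$ that is not totally geodesic is of the first kind.*

As noted in [CM22], the examples of [Mo16] rule out asymptotic total geodesy for general submanifolds of higher dimension. The following statement survives, and in dimension one it contains the theorem of Chan and Mok.

**Theorem 5.** *Let $M$ be a complex submanifold of an open subset of $\mathbb C^N$. Let $\rho:M\to\mathbb R$ be real-analytic, with $d\rho\ne0$, $\{\rho>0\}\subset\Omega$ and $\{\rho=0\}\subset\partial\Omega$. Suppose that $k$ and the rank of the Levi form are constant on $\{\rho=0\}$ near a point $b$, as they are at a general point.*

*Then $\|\sigma\|$ extends continuously to $\{\rho\ge0\}$ near $b$. For each smooth $(1,0)$-vector field $Z$ on $M$ with $\partial\rho(Z)(b)\ne0$, we have*
$$\|\sigma(Z,X)\|\le C\rho^{1/2}\|Z\|\,\|X\|\qquad(X\in T_M)$$
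*on $\{\rho>0\}$ near $b$. If $b$ lies in the Shilov boundary of $\Omega$, then $\|\sigma\|\le C\rho^{1/2}$ there.*

The closest earlier estimate is due to Mok [Mo14], who obtained $\|\sigma\|=O(\delta)$ for analytic curves exiting through the smooth part of $\partial\Omega$. Rescaling goes back to Wong and Pinchuk and is central to [CM22]. For its use with isometrically embedded balls, see [Mo18] and [DY26]. The condition $\alpha>\frac12$ appears in a rigidity theorem for proper maps between balls [H+26]. When $\Omega$ is a ball, the convergence in Theorem 5 follows from Klembeck's theorem [Kl78] and the Gauss equation.

We rescale in the Siegel domain attached to the exit point, where the limit is an explicit totally geodesic disk. For an analytic curve the rescaling error has order $\delta^{1/2}$, but its leading term does not contribute to $\sigma$ to first order. For rough curves the rescaling is adapted to a Poisson integral with values in a symmetric cone. The normal form behind Theorem 3 is in the spirit of Huang's normalization of maps between balls [Hu99]. We do not use the theorem of Chan and Mok or the classification of bounded symmetric domains.

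## 2. Preliminaries

### 2.1 Partial Cayley transforms

We recall standard facts from [WK65], [Wol72], [Lo77, §10] and [Sa80, Ch. III]. In the reducible case they are applied factor by factor. For Jordan algebras see [FK94].

Fix $p\in\partial\Omega$ and put $k=k(p)$. An element of $G$ followed by a partial Cayley transform gives coordinates, valid on $\Omega$ and near $p$, in which $p=0$ and $\Omega$ becomes
$$\mathcal S=\{(u,v,z)\in A_{\mathbb C}\oplus V\oplus W:\ z\in\Omega_0,\ \operatorname{Im}u-Q_z(v)\in\mathcal C\}.$$
We call them *Siegel coordinates at $p$*. They have the following properties.

**(S1)** $A$ is a Euclidean Jordan algebra of rank $k$, with unit $e$ and open cone $\mathcal C$. The cone is self-dual for $\langle x,y\rangle=\operatorname{tr}(xy)$, and we write $x\ge y$ if $x-y\in\overline{\mathcal C}$. The set $\Omega_0\Subset W$ is a bounded symmetric domain centered at $0$. The real quadratic map $Q_z:V\to\overline{\mathcal C}$ is real-analytic in $z$, vanishes only at $0$, and satisfies $Q_0(iv)=Q_0(v)$. We have $W=0$ exactly when $p$ is in the Shilov boundary, and $V=W=0$ if in addition $\Omega$ is of tube type.

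**(S2)** Near $0$, the orbit $G\cdot0$ coincides with $\Sigma=\{\operatorname{Im}u=Q_z(v)\}$, and also with the set of boundary points $q$ with $k(q)=k$. Hence for $q\in\Sigma$ near $0$ we can choose $h_q\in G$, real-analytic in $q$, with $h_q(q)=0$ and $h_0=\mathrm{id}$.

**(S3)** $G$ contains the translations by $A$ and the maps
$$D_t(u,v,z)=(tu,t^{1/2}v,z),\qquad R_\theta(u,v,z)=(u,e^{i\theta}v,e^{2i\theta}z).$$
For $a\in\mathcal C$ with eigenvalues $a_i$, it also contains a linear map $T_a$, real-analytic in $a$. On $A_{\mathbb C}$ this map is the quadratic representation $P(a^{1/2})$. On $V$ it is self-adjoint with eigenvalues among the $a_i^{1/2}$, and on $W$ it is the identity. We have $T_ae=a$ and $T_{ta}=D_tT_a$. The inverse $T_a^{-1}$ is bounded on each set $\{a\ge\epsilon e\}$, $\epsilon>0$.

**(S4)** Let $\mathcal H$ be the upper half-plane. The tube $\mathcal S\cap A_{\mathbb C}$ is totally geodesic. So is $\{\sum\zeta_ie_i:\zeta_i\in\mathcal H\}$ for each Jordan frame $(e_i)$, and its metric is a product of multiples of the Poincaré metric. Thus
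$$\gamma(\zeta)=(\zeta e,0,0)$$
is a totally geodesic disk. Its tangent vector, moved to $T_0\Omega$ by $G$, has exactly $k$ nonzero singular values, all equal. Put $o=\gamma(i)$.

**(S5)** The Lie algebra of $G$ consists of polynomial vector fields. It is the sum of the spaces
$$\mathfrak g_\kappa=\{Y:D_t^{-1}Y(D_tx)=t^\kappa Y(x)\},\qquad \kappa=0,\pm\tfrac12,\pm1.$$
The space $\mathfrak g_{-1}$ consists of the constant fields in $A$. Evaluation at $o$ maps $\mathfrak g_{\pm1}$ bijectively onto $A$ and $\mathfrak g_{\pm1/2}$ bijectively onto $V$. The fields in $\mathfrak g_{\pm1}$ are tangent to $A_{\mathbb C}$. (The symmetry at $o$ preserves the tube and exchanges $\mathfrak g_\kappa$ with $\mathfrak g_{-\kappa}$.)

### 2.2 The second fundamental form near a totally geodesic disk

Let $B=\{|\zeta-i|<\frac12\}$, and let $|X|_B$ denote the supremum norm on $B$.

**Lemma 6.** *Let $X=(X_u,X_v,X_z)$ be holomorphic on $B$, with $|X|_B$ small. Then $F=\gamma+X$ is an immersion at $i$, and its second fundamental form there satisfies*
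$$\|\sigma\|=\|e\|^{-2}\,\|(\mathcal LX)^\perp\|+O(|X|_B^2),$$
*where*
$$\mathcal LX=\big(X_u''+iX_u'-i\operatorname{Im}X_u,\ \ X_v'',\ \ X_z''-iX_z'\big)(i).$$
*The norms on the right are taken at $o$, and $\perp$ denotes projection orthogonal to $e$.*

*Proof.* Write $d=\zeta-\bar\zeta$ and let $\Gamma$ denote the Christoffel symbols. Invariance under $R_\theta$ makes $A_{\mathbb C},V,W$ orthogonal along $\gamma$. By invariance under dilations and translations, the metric on these summands is $(\operatorname{Im}\zeta)^{-j}$ times a constant metric, with $j=2,1,0$ respectively. Therefore, for a constant vector $\xi$ in the summand with index $j$,
$$\Gamma(e,\xi)=-j\xi/d\quad\text{along }\gamma.\tag{1}$$

The normal part of
$$H(F)=F''+\Gamma_F(F',F')+2F'/d$$
is $\sigma(F',F')$, and $H(\gamma)=0$. The linearization of $H$ at $\gamma$ is
$$X''+2\Gamma(e,X')+2X'/d+(\partial_X\Gamma)(e,e)+(\partial_{\bar X}\Gamma)(e,e).$$
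The curvature has type $(1,1)$, so $\nabla_\xi\nabla_ee=\nabla_e\nabla_\xi e$. With (1), this gives $(\partial_\xi\Gamma)(e,e)=j(j-1)\xi/d^2$.

The map $\xi\mapsto(\partial_{\bar\xi}\Gamma)(e,e)$ is antilinear and commutes with $R_\theta$. Since $R_\theta$ has no negative weights, this map vanishes on $V\oplus W$. On the polydisks of (S4) we have $\Gamma(e,e)=-2\sum e_i/(\zeta_i-\bar\zeta_i)$. Every element of $A$ is diagonal in some Jordan frame, so on $A_{\mathbb C}$ the map is $\xi\mapsto-2\bar\xi/d^2$.

Setting $d=2i$, we obtain $H(F)(i)=\mathcal LX+O(|X|_B^2)$. The metric and the tangent line of $F$ at $i$ differ from those of $\gamma$ by $O(|X|_B)$, and the lemma follows. ∎

### 2.3 Convention

A Möbius transformation replaces $\Delta$ by $\mathcal H$, with coordinate $\tau$, and sends the boundary point under study to $0$. Near that point $\delta$ is comparable to $\operatorname{Im}\tau$. We write $f$ for $\mu$ in Siegel coordinates at $\mu(0)$.

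Holomorphic changes of coordinates preserve the class $\Lambda^\alpha$. A map of this class is $\beta$-Hölder whenever $\beta\le\alpha$ and $\beta<1$, and is Lipschitz if $\alpha>1$ [Zy59].

## 3. Construction of totally geodesic disks by rescaling

### 3.1 The rescaled curves

Let $F=(u,v,z)$ be continuous on $\{|\tau|\le2r,\ \operatorname{Im}\tau\ge0\}$, and map the interior holomorphically into $\mathcal S$. Then $\operatorname{Im}u\in\mathcal C$ in the interior. For $s\in[-2r,2r]$ and $0<t\le r$ put
$$m(s)=\operatorname{Im}u(s)\in\overline{\mathcal C},\qquad a(t)=\frac{\operatorname{Im}u(it)}t,\qquad E_t(\zeta)=\frac{u(t\zeta)-\operatorname{Re}u(it)}t-a(t)\zeta.$$
Define
$$F^t(\zeta)=T_{ta(t)}^{-1}\big(F(t\zeta)-\operatorname{Re}u(it)\big)=\gamma(\zeta)+T_{a(t)}^{-1}\big(E_t(\zeta),\,t^{-1/2}v(t\zeta),\,z(t\zeta)\big).\tag{2}$$
The norm of the second fundamental form of $F^t$ at $\zeta$ equals that of $F$ at $t\zeta$.

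**Lemma 7.** *We have $a(t)\ge\frac12a(r)$. There is $a_0\in A$ such that, as $t\to0$,*
$$a(t)=a_0+\frac1\pi\int_{-2r}^{2r}\frac{m(s)\,ds}{s^2+t^2}+O(t),\tag{3}$$
$$E_t(\zeta)=\frac{1+\zeta^2}\pi\int_{-2r}^{2r}\frac{t\,m(s)\,ds}{(s-t\zeta)(s^2+t^2)}+O(t).\tag{4}$$
*For $\zeta$ in a fixed compact subset of $\mathcal H$, the errors are controlled by $r$ and $\sup|u|$, and the kernel in (4) is $O(t(|s|+t)^{-3})$.*

*Proof.* For $\lambda\in\overline{\mathcal C}$, apply Harnack's inequality to $\langle\lambda,\operatorname{Im}u\rangle$ on $\{|\tau-ir|<r\}$. It gives $\operatorname{Im}u(it)\ge\frac t{2r}\operatorname{Im}u(ir)$, which is the first assertion.

Write
$$u(\tau)=h(\tau)+\frac1\pi\int_{-2r}^{2r}\frac{m(s)\,ds}{s-\tau}.$$
The function $\operatorname{Im}h$ is bounded and vanishes on $(-2r,2r)$. By reflection, $h(\tau)=h(0)+a_0\tau+O(|\tau|^2)$ with $h(0),a_0\in A$, and the error is controlled as stated. This proves (3). Formula (4) follows from
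$$\frac1{s-t\zeta}-\frac{s+t\zeta}{s^2+t^2}=\frac{t^2(1+\zeta^2)}{(s-t\zeta)(s^2+t^2)}.$$
Finally, $|s-t\zeta|\ge c(|s|+t)$ for $\zeta$ in a compact subset of $\mathcal H$. ∎

The derivation of (4) did not use the positivity of $\operatorname{Im}u$.

### 3.2 Convergence at a boundary point

The next lemma is of Julia–Carathéodory type, but it allows $a(t)$ to be unbounded.

**Lemma 8.** *Suppose $F(0)=0$, $m(s)=O(|s|)$ and $v(\tau)=O(|\tau|^{1/2})$. Then $F^t\to\gamma$ locally uniformly on $\mathcal H$. In particular, $\|\sigma\|\to0$ nontangentially at $0$.*

*Proof.* Let $\tilde a(t)$ be the right side of (3) without the error term. It increases as $t\downarrow0$, and $\tilde a(t)\ge\epsilon e$ for small $t$ and some $\epsilon>0$. Inversion reverses the order on $\mathcal C$, so $\tilde a(t)^{-1}$ decreases to some $\omega\in\overline{\mathcal C}$. Inversion is Lipschitz on $\{a\ge\epsilon e/2\}$, so also $a(t)^{-1}\to\omega$.

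We have $\langle\omega,\tilde a(t)\rangle\le\langle\tilde a(t)^{-1},\tilde a(t)\rangle=k$. Monotone convergence therefore gives
$$\int\langle\omega,m(s)\rangle\,s^{-2}\,ds<\infty.$$
The element $P(\omega^{1/2})m(s)$ lies in $\overline{\mathcal C}$ and has trace $\langle\omega,m(s)\rangle$. Its norm is thus integrable against $s^{-2}ds$. By (4) and dominated convergence, $P(\omega^{1/2})E_t\to0$ locally uniformly. Formula (4) and $m=O(|s|)$ also show that $E_t$ is locally uniformly bounded. Hence $P(a(t)^{-1/2})E_t\to0$.

So the first component of (2) tends to $\zeta e$. The third tends to $0$, and the second is locally uniformly bounded. Any subsequential limit $v_\infty$ of the second satisfies $Q_0(v_\infty(\zeta))\le(\operatorname{Im}\zeta)e$, because $F^t$ maps into $\mathcal S$. Thus $v_\infty$ has boundary values zero on $\mathbb R$, and $v_\infty\equiv0$. ∎

## 4. Proofs of Theorems 1, 2 and 3

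### 4.1 Estimates near an ordinary point

*Proof of Theorem 1(a).* Let $0$ be ordinary. By (S2), $f(x)\in\Sigma$ for small real $x$. On a fixed small half-disk consider
$$F_x(\tau)=h_{f(x)}f(x+\tau)=(u,v,z).$$
All estimates below are uniform in small $x$. Put $\beta=(2\alpha+1)/4$, so that $2\beta-1=\alpha-\frac12$. Then
$$F_x(\tau)=O(|\tau|^\beta),\qquad F_x''(\tau)=O((\operatorname{Im}\tau)^{\alpha-2}).$$
Since $F_x$ maps real points into $\Sigma$,
$$m(s)=Q_{z(s)}(v(s))=O(|s|^{2\beta}).\tag{5}$$

If $\alpha<\frac32$, then $\beta<1$, and (4) gives $E_t=O(t^{2\beta-1})$ on $B$.

If $\alpha=\frac32$, then $v(s)=v'(0)s+O(|s|^{3/2})$ and $z(s)=O(|s|)$. Hence $m(s)=m_2s^2+O(|s|^{5/2})$, with $m_2=Q_0(v'(0))$. Apply (4) to $u-im_2\tau^2$, and note that $im_2\tau^2$ contributes $O(t)$ to $E_t$. We again get $E_t=O(t)=O(t^{2\beta-1})$.

By Lemma 7, $T_{a(t)}^{-1}$ is uniformly bounded. So $F_x^t=\gamma+X$ on $B$, where
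$$X_u=O(t^{2\beta-1}),\qquad X_v=O(t^{\beta-1/2}),\qquad X_v''=O(t^{\alpha-1/2}),\qquad X_z=O(t^\beta).$$
Both $\mathcal LX$ and $|X|_B^2$ are therefore $O(t^{\alpha-1/2})$. By Lemma 6, $f$ is an immersion at $x+it$ and $\|\sigma(x+it)\|\le Ct^{\alpha-1/2}$. ∎

*Proof of Theorem 1(b).* At an ordinary point, (5) holds with $\beta=\frac12$. Lemma 8 gives the nontangential limit.

Let $I$ be a compact interval of ordinary points. For large $l$, let $I_{n,l}$ be the set of $x\in I$ such that
$$t\|\mu'(x+it)\|\ge1/l\quad\text{and}\quad\|\sigma(x+it)\|\le1/n\qquad\text{for }0<t\le1/l.$$
These sets are closed, and by Lemma 8 they cover $I$ for each $n$. By Baire's theorem, $\bigcap_n\bigcup_l\operatorname{int}I_{n,l}$ is a dense $G_\delta$ in $I$. The unrestricted limit is $0$ at each of its points. ∎

Part (c) is proved in the Appendix.

### 4.2 Behavior at an arbitrary boundary point

*Proof of Theorem 2.* Part (a) is Lemma 8 applied to $f$.

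For (c), the inequality $m\ge0$ and the equality $m(0)=0$ show that $u'(0)$ is real. Thus $u'(0)=\lim a(t)\in\mathcal C$. After applying $T_{u'(0)}^{-1}$, we have
$$f(\tau)=\big(e\tau+O(\tau^2),\ c\tau+O(\tau^2),\ O(\tau)\big).$$
Let $\tau=x+iy$ and $\epsilon=|\tau|^2/y$, so that $\epsilon\ge|\tau|$. Write $D_y^{-1}(f(x+y\zeta)-xe)=\gamma+X$ on $B$. Then $X_u$, $X_z$ and $X_v''$ are $O(\epsilon)$, while $X_v=O(\epsilon^{1/2})$. For small $\epsilon$, Lemma 6 gives $\|\sigma(\tau)\|=O(\epsilon)$.

In (b), sufficiency follows from Theorem 1(a) with $\alpha=1$. For necessity, suppose that $0$ is not ordinary and that $\|\sigma(\tau)\|\to0$ as $\tau\to0$. Put $k=k(\mu(0))$. There are real $x_n\to0$ with $k(\mu(x_n))<k$.

The ratio $\psi=s_k/s_1$ defines a continuous $G$-invariant function on nonzero tangent vectors, which is invariant under parallel transport. By Lemma 8 and (S4),
$$\psi(\mu'(it))\to1,\qquad\psi(\mu'(x_n+it))\to0\qquad(t\to0).$$
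The zeros of $\mu'$ are isolated. By connectedness, there are $\tau_n\to0$ with $\mu'(\tau_n)\ne0$ and $\psi(\mu'(\tau_n))=\frac12$. Choose $g_n\in G$ so that
$$\mu_n(\zeta)=g_n\mu(\operatorname{Re}\tau_n+\zeta\operatorname{Im}\tau_n)$$
sends $i$ to the center of $\Omega$. A subsequence converges to a holomorphic map $\mu_\infty:\mathcal H\to\Omega$.

This limit is nonconstant. Indeed, $s_1$ is a norm, so $1-s_1\circ\mu$ is positive and superharmonic. Hopf's lemma and the Lipschitz condition make it comparable to $\operatorname{Im}\tau$ near $0$. The Kobayashi distance from the center to $p$ is $\tanh^{-1}s_1(p)$. Hence, for every $L>1$, the distance from $\mu_\infty(i)$ to $\mu_\infty(Li)$ is at least $\frac12\log L-C$.

Fix $\zeta$ with $\xi=\mu_\infty'(\zeta)\ne0$. Near $\zeta$ the limit is totally geodesic, so the curvature tensor satisfies $R(\xi,\bar\xi)\xi\in\mathbb C\xi$. In a maximal polydisk this says that $(s_j^3)_j$ is proportional to $(s_j)_j$. The nonzero singular values of $\xi$ are therefore equal, and $\psi(\xi)\in\{0,1\}$.

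Now join $i$ to $\zeta$ by paths of bounded hyperbolic length that avoid the zeros of $\mu_n'$. By the Schwarz lemma, their images under $\mu_n$ have bounded length. Relative to parallel transport, the tangent line of a curve turns at speed $O(\|\sigma\|)$, and $\|\sigma\|\to0$ uniformly on these paths. Hence $\psi(\xi)=\lim\psi(\mu_n'(i))=\frac12$, a contradiction. ∎

**Remark.** By (b), the unrestricted limit at $w=1$ fails for the line $(w,\frac{1+w}2)$ in $\Delta^2$. In (a), "Lipschitz" cannot be replaced by $\Lambda^\alpha$ with $\alpha<1$. The curve $(\tau,\tau^\alpha)$ in $\mathcal H^2$ is not totally geodesic, and $\|\sigma\|$ is constant on each ray from $0$.

### 4.3 A normal form and the order of vanishing

**Lemma 9.** *Let $\mu$ be analytic and let $0$ be ordinary. For small real $x$ there are $g_x\in G$, real-analytic in $x$, such that $F_x(\tau)=g_xf(x+\tau)$ has the form*
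$$F_x(\tau)=\big(e\tau+c_3\tau^3+O(\tau^4),\ \ c_2\tau^2+O(\tau^3),\ \ c_1\tau+O(\tau^2)\big),\tag{6}$$
*with $c_3(x)\in A$, $c_2(x)\in V$ and $c_1(x)\in W$.*

*Proof.* Applying $h_{f(x)}$ and then $T_{u'(0)}^{-1}$, we arrange $F(0)=0$ and $u'(0)=e$. Then
$$D_t^{-1}F(t\zeta)=\gamma(\zeta)+t^{1/2}\big(0,v'(0)\zeta,0\big)+t\big(\tfrac12u''(0)\zeta^2,0,z'(0)\zeta\big)+O(t^{3/2}).$$
For $Y\in\mathfrak g_\kappa$ with $\kappa>0$, the map $\exp Y$ fixes $0$, and $D_t^{-1}(\exp Y)D_t=\exp(t^\kappa Y)$. Composing $F$ with $\exp Y$ therefore adds $t^\kappa Y(\gamma(\zeta))$ to this expansion, up to terms of higher order. By homogeneity,
$$Y(\gamma(\zeta))=-i\zeta\,Y(o)\quad(\kappa=\tfrac12),\qquad Y(\gamma(\zeta))=-\zeta^2\,Y(o)\quad(\kappa=1).\tag{7}$$

By (S5), a unique element of $\mathfrak g_{1/2}$ removes $v'(0)$. We then have $\operatorname{Im}u(s)=Q_{z(s)}(v(s))=O(s^4)$, so $u''(0)\in A$. A unique element of $\mathfrak g_1$ now removes $u''(0)$ and keeps $v'(0)=0$. The same boundary identity shows that $c_3$ is real. Each step is real-analytic in $x$. ∎

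The coefficient $c_3$ plays the role of a Schwarzian derivative.

**Lemma 10.** *Replace $f$ by $g_0f$, so that $g_0=\mathrm{id}$. If $c_1\equiv0$ and $c_2\equiv0$, then $f$ takes values in $A_{\mathbb C}$. If moreover $c_3(x)\in\mathbb Re$ for all $x$, then $f$ takes values in $\mathbb Ce$.*

*Proof.* Let $Y=\dot g_xg_x^{-1}=\sum Y_\kappa$, with $Y_\kappa\in\mathfrak g_\kappa$. Differentiating the definition of $F_x$ gives
$$Y(F_x(\tau))=\partial_xF_x-F_x'=\big(-e-3c_3\tau^2+O(\tau^3),\ O(\tau^2),\ O(\tau)\big).\tag{8}$$
At $\tau=0$, the $V$- and $W$-components show that $Y_{-1/2}(0)=0$ and $Y_0(0)=0$. By homogeneity, $Y_{-1/2}$ is independent of $u$. Thus $Y_{-1/2}(o)=0$, and so $Y_{-1/2}=0$. Again by homogeneity, on $A_{\mathbb C}$ the field $Y_0$ has zero $V$-component and constant $W$-component. It is therefore tangent to $A_{\mathbb C}$.

Since $F_x=\gamma+O(\tau^2)$, equation (8) shows that the $V$-component of $Y(\gamma(\tau))$ is $O(\tau^2)$. By (7), this component is $-i\tau Y_{1/2}(o)$. Hence $Y_{1/2}=0$.

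It follows from (S5) that $Y$ is tangent to $A_{\mathbb C}$ for every $x$. The maps $g_x$ therefore preserve $A_{\mathbb C}$ near $0$, and $f(x)=g_x^{-1}(0)\in A_{\mathbb C}$. The identity theorem gives the first assertion.

Now $F_x=\gamma+O(\tau^3)$, and $Y\circ\gamma$ is an $A_{\mathbb C}$-valued polynomial of degree at most two. So (8) gives $Y(\gamma(\tau))=-e-3c_3\tau^2$. If $c_3(x)\in\mathbb Re$ for all $x$, then $Y$ is tangent to $\mathbb Ce$, and the same argument applies. ∎

*Proof of Theorem 3.* The metric is rational in $(p,\bar p)$, so $\|\sigma\|^2$ is a quotient of real-analytic functions on $U$, as observed in [Mo09]. Factor the largest power of $\delta$ out of the numerator and the denominator along the connected arc $U\cap\partial\Delta$. This gives $\|\sigma\|^2=\delta^{2\nu}\chi$ outside a discrete set, for a single $\nu\in\frac12\mathbb Z$. It remains to compute $\nu$ on a small interval of ordinary points.

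By (6),
$$D_t^{-1}F_x(t\zeta)=\gamma(\zeta)+\big(t^2c_3\zeta^3+O(t^3),\ \ t^{3/2}c_2\zeta^2+O(t^{5/2}),\ \ tc_1\zeta+O(t^2)\big).$$
Lemma 6 gives three cases. In each, the stated asymptotic holds for $x$ in a nonempty open set.

1. If $c_1\not\equiv0$, then $\|e\|^2\|\sigma(x+it)\|\sim\|c_1(x)\|\,t$. Thus $\nu=1$.
2. If $c_1\equiv0$ and $c_2\not\equiv0$, then $\|e\|^2\|\sigma(x+it)\|\sim2\|c_2(x)\|\,t^{3/2}$. Thus $\nu=\frac32$.
3. If $c_1\equiv0$ and $c_2\equiv0$, then the last two components of $F_x$ vanish by Lemma 10. Since $\sigma\not\equiv0$, the same lemma gives $c_3^\perp\not\equiv0$. Then $\|e\|^2\|\sigma(x+it)\|\sim4\|c_3(x)^\perp\|\,t^2$. Thus $\nu=2$.

In the third case the curve lies locally in the tube $\mathcal S\cap A_{\mathbb C}$. Its boundary values lie in $A$, hence in the Shilov boundary of the tube. Both properties extend to the whole curve by analytic continuation. Conversely, if the curve exits a totally geodesic subdomain of tube type through its Shilov boundary, we carry out the argument in that subdomain. There $V=W=0$, so $\nu=2$.

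If $W\ne0$, the curve $(e\tau,0,c\tau)$ with $c\ne0$ has $\nu=1$. If $W=0$, the first case cannot occur. It follows that $(w,w^2)/\sqrt2$ in $\mathbb B^2$ has $\nu=\frac32$, since it lies in no totally geodesic disk. Finally, $(w,w^2)$ in $\Delta^2$ has $\nu=2$. ∎

## 5. Applications

### 5.1 Holomorphic isometries of the Poincaré disk

*Proof of Corollary 4.* By [Mo12], the isometry is proper and its graph lies on an algebraic curve. It is therefore an analytic curve exiting $\Omega$ near all but finitely many points of $\partial\Delta$. Theorem 3 gives $\nu\ge1$. The theorem of [Mo09] quoted in the Introduction gives $\nu\in\{\frac12,1\}$. Hence $\nu=1$. ∎

### 5.2 Submanifolds of arbitrary dimension

*Proof of Theorem 5.* Use Siegel coordinates at $b$. By (S2), on $M$ we have
$$\operatorname{Im}u-Q_z(v)=\rho\,a\tag{9}$$
for a real-analytic $A$-valued function $a$. Apply Hopf's lemma to $\langle\lambda,\operatorname{Im}u\rangle$ for each nonzero $\lambda\in\overline{\mathcal C}$. This shows that $a(0)\in\mathcal C$, so we may assume $a(0)=e$.

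Let $\ell=k^{-1}\operatorname{tr}$. Multiplying $\rho$ by a positive function, we may also assume $\ell(a)=1$. With $\tau=\ell(u)$, we then have $\rho=\operatorname{Im}\tau-\ell(Q_z(v))$. At boundary points where $v=0$, equation (9) gives $\operatorname{Im}du=a\operatorname{Im}d\tau$. Therefore, at such points,
$$du=a\,d\tau\quad\text{on }T_M.\tag{10}$$

The complex tangent space of the boundary at $0$ is thus a subspace of $V\oplus W$. Let $V'$ be its projection to $V$, and let $W'$ be its intersection with $W$. The Levi form is $\ell(Q_0(dv))$ up to sign, so its kernel is $W'$. Let $\xi$ and $\eta$ be linear projections of $v$ and $z$ onto $V'$ and $W'$. Then $(\tau,\xi,\eta)$ are coordinates on $M$. Denote the corresponding parametrization by $f$.

Since the Levi rank is constant, the boundary contains a complex submanifold through $0$ tangent to $W'$ [Fr74]. On this submanifold, $\operatorname{Im}\tau=\ell(Q_z(v))\ge0$ vanishes at $0$. Hence $\tau=0$ on it, and consequently $v=0$ and $u=0$. By dimension, the submanifold is $\{\tau=0,\ \xi=0\}$.

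Along it, (10) gives $\partial_\xi u=0$ and $\partial_\tau u=a$. The function $a$ is then both real and holomorphic there, so it equals $e$. Taylor expansion now yields
$$D_t^{-1}f(t\tau,t^{1/2}\xi,\eta)=f_0(\tau,\xi,\eta)+O(t^{1/2}),\qquad f_0=\big(e\tau+q_\eta(\xi),\ L_\eta\xi,\ z(0,0,\eta)\big),$$
with $q_\eta$ quadratic and $L_\eta$ linear. This holds with all derivatives near $(i,0,0)$.

At $(i,0,0)$ the map $f_0$ is an immersion, with value $o$ and tangent space $\mathbb Ce\oplus V'\oplus W'$. Let $\sigma_0$ be its second fundamental form there. The vector $\partial_\tau f_0=e$ is constant, and by (1) the map $\Gamma(e,\cdot)$ preserves this tangent space. Therefore
$$\sigma_0(e,\cdot)=0.$$
In the rescaled coordinates, the second fundamental form of $M$ at $f(it,0,0)$ is $\sigma_0+O(t^{1/2})$. The vector $tZ$ becomes $c\,\partial_\tau+O(t^{1/2})$ with $c\ne0$. This proves the estimate for $\sigma(Z,X)$ at $f(it,0,0)$.

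Using the maps $h_q$, we can make this construction smoothly at all boundary points $q$ near $b$. The corresponding points $f(it,0,0)$ fill a one-sided neighborhood of $b$, and $\rho$ is comparable to $t$. The estimate is therefore uniform, and $\|\sigma\|$ has the continuous boundary values $\|\sigma_0\|$.

Finally, suppose $W=0$, so that there is no variable $\eta$. Passing to the limit in (9) gives $\operatorname{Im}q(\xi)-Q_0(L\xi)\in\mathbb Re$. Replacing $\xi$ by $i\xi$ and subtracting, we find $\operatorname{Im}q(\xi)\in\mathbb Re$. Since $\ell(q)=0$, this forces $q=0$.

The image of $f_0$ is thus open in $\mathbb Ce\oplus V'$, which is invariant under $R_\theta$. For $X,X'\in V'$ the vector $\sigma_0(X,X')$ has weight two under $R_\theta$, so it lies in $W=0$. Hence $\sigma_0=0$ and $\|\sigma\|=O(\rho^{1/2})$. ∎

## 6. Appendix: sharpness of the regularity

*Proof of Theorem 1(c).* Realize $\mathbb B^4$ as $\{(u,v)\in\mathbb C\times\mathbb C^3:\rho=\operatorname{Im}u-|v|^2>0\}$. Put $\lambda_n=2^{2^n}$ and
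$$\phi(\tau)=\sum_{n\ge1}\lambda_n^{-\alpha}e^{i\lambda_n\tau},\qquad v(\tau)=\big(\phi(\tau),\ \phi(2\tau),\ e^{i\tau}\big).$$
These are functions of $w=e^{i\tau}\in\Delta$ of class $\Lambda^\alpha$. Let $u$ be holomorphic on $\Delta$, with $\operatorname{Im}u$ equal to the Poisson integral of $|v|^2$. On the circle, $\Lambda^\alpha$ is an algebra preserved by harmonic conjugation [Zy59], so $u\in\Lambda^\alpha$. Since $|v|^2$ is strictly subharmonic and the last coordinate is $w$, the map $F=(u,v)$ is a proper embedding into the ball.

Take $t=1/\lambda_n$ and $\tau=x+it$. For each integer $j>\alpha$, lacunarity gives
$$\phi^{(j)}(\tau)=i^j\lambda_n^{j-\alpha}\big(e^{i\lambda_n\tau}+o(1)\big)\tag{11}$$
uniformly in $x$. The same formula holds with $2\tau$ in place of $\tau$.

Suppose first that $\frac12<\alpha<\frac32$. Repeat the proof of Theorem 1(a) with
$$\frac{2\alpha+1}4<\beta<\min(\alpha,1).$$
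For $h_q$ use Heisenberg translations, which change $v$ only by a constant. By (3) and (5), $a(t)$ is now also bounded above. The $V$-component in Lemma 6, together with (11), gives
$$\|\sigma(x+it)\|\ge c\,t^{3/2}|v''(x+it)|-Ct^{2\beta-1}\ge c'\,t^{\alpha-1/2}$$
for large $n$.

Suppose next that $\alpha<\frac12$. Up to a constant factor, the metric is $|dv|^2/\rho+|\partial\rho|^2/\rho^2$. Complex lines are totally geodesic, so $\Gamma(F',F')\in\mathbb CF'$. Consequently
$$\|\sigma\|=\frac{\|F'\wedge F''\|}{\|F'\|^3}\ge\frac{|v'\wedge v''|}{\rho\,\|F'\|^3}.$$
The Schwarz lemma gives $\|F'\|\le C/t$. The value of $\rho$ at $F(x+it)$ is at most the Poisson integral of $|v-v(x)|^2$ at $x+it$, which is $O(t^{2\alpha})$. By (11), the Wronskian of the first two components of $v'$ has modulus $(2\exp(-3)+o(1))\,t^{2\alpha-3}$. Hence $\|\sigma(x+it)\|\ge c>0$ for all $x$ and all large $n$. ∎
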